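\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Scaling spheres for Navier problems]{Method of scaling spheres for Navier problems of every order: sharp Liouville theorems in inner and outer radially convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Qin proved Liouville theorems for equations of order at most two in star-shaped domains and in their complements. For higher order Navier problems, their theorem is confined to $\frac1{2^k}$-spaces and $\frac1{2^k}$-balls and assumes the super poly-harmonic property. We remove both restrictions, allow every order, and reach the critical exponent. If $a>-2m$, $p>1$ and $(n-2m)p\le n+2m+2a$, then the Navier problem for $(-\Delta)^mu=|x|^au^p$ has no positive classical solution in any domain whose complement is star-shaped about the origin, except possibly when equality holds and the domain is a cone. We impose no smoothness on the boundary and no condition at infinity. In star-shaped domains we prove the corresponding theorem for critical and supercritical exponents, with an arbitrary singularity allowed at the center. Both ranges are sharp. The proofs rest on a monotonicity property of Brownian bridges and on an integral representation valid in every domain.
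\end{abstract}
\maketitle

{\small\noindent{\bf Keywords:} Scaling spheres, Liouville theorems, Navier conditions, H\'enon--Hardy equations, super poly-harmonic property.

\noindent{\bf 2020 MSC} Primary: 35B53; Secondary: 35J40, 35J91, 35K08.}

\section{Introduction}

\subsection{The method of scaling spheres and higher order Navier problems}

Let $n\ge2$ and $m\ge1$ be integers. We study the Navier problem
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^mu=|x|^au^p,\quad u\ge0&\text{in }\Omega,\\
u=-\Delta u=\dots=(-\Delta)^{m-1}u=0&\text{on }\partial\Omega\setminus\{0\}.
\end{cases}
\end{equation}
Its critical exponent is $p_c(a):=\frac{n+2m+2a}{n-2m}$ if $n>2m$, and $p_c(a):=+\infty$ if $n\le2m$. The domains are those to which Dai and Qin \cite{DQ} apply the \emph{method of scaling spheres} (MSS). We use the description in \cite[Remark 1.9]{DQ}, put the center at the origin, and delete it from the domain.

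\begin{defn}[MSS applicable domains]
A domain $\Omega\subset\R^n\setminus\{0\}$ is \emph{outer} if $R\Omega\subset\Omega$ for all $R>1$, and \emph{inner} if $R\Omega\subset\Omega$ for all $0<R<1$. In each case these values of $R$ are called \emph{admissible}. A domain of both kinds is a \emph{cone}. For $\lambda>0$, let $H_\lambda:=\{0<|x|<\lambda\}$ in the outer case and $H_\lambda:=\{|x|>\lambda\}$ in the inner case, and let $\Omega_\lambda:=\Omega\cap H_\lambda$.
\end{defn}

Thus an outer domain is the complement of a closed star-shaped set, bounded or not.

\begin{defn}[Solutions]\label{sol}
A function $u\in C^{2m}(\Omega)$ satisfies the \emph{Navier conditions} if each $v_j:=(-\Delta)^ju$, $0\le j\le m-1$, extends continuously to $\overline\Omega\setminus\{0\}$ and vanishes on $\partial\Omega\setminus\{0\}$. It is \emph{regular at the origin} if $u$ is bounded near $0$ and, when $n\le2m$, so are $v_1,\dots,v_{m-1}$.
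\end{defn}

Regularity at the origin is automatic if $0\notin\overline\Omega$. It also holds for all classical solutions in the sense of \cite{DQ}.

In the whole space, the subcritical Liouville theorem is due to Gidas and Spruck \cite{GS}, Lin \cite{Lin} and Wei and Xu \cite{WX} when $a=0$. The weighted case was treated in \cite{RZ,DQ0,NY}. The version for systems was obtained recently in \cite{O}, and by Le \cite{Le} for higher orders. For the half space see \cite{CFL,DQ0,DQZ}. Rellich identities apply to regular solutions in smooth bounded star-shaped domains \cite{M,V}.

For general domains the closest work is \cite{DQ}; in the second order case see also Reichel and Zou \cite{RZ}. For $(-\Delta)^s$ with $0<s\le1$, Theorems 1.14 and 1.19 of \cite{DQ} give nonexistence in outer domains for subcritical nonlinearities, and in inner domains for supercritical ones. For $m\ge2$, Theorem 1.31 of \cite{DQ} requires that $2m\le n$, that $v_1,\dots,v_{m-1}\ge0$ (the \emph{super poly-harmonic property}), and that $\Omega$ be a $\frac1{2^k}$-space $\{x_1,\dots,x_k>0\}$ or its intersection with a ball. The exterior of a ball is considered in \cite{DQ2,GP}.

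The restriction on $\Omega$ comes from the use of explicit kernels, built by the method of images. The underlying obstacle is that the Kelvin transform does not preserve the Navier conditions on a general boundary. Even on a sphere, the image kernel is not the Navier Green function when $m\ge2$. For instance, in the unit ball with pole $0$ and $n>2m$ it is a multiple of $|x|^{2m-n}-1$, whose Laplacian does not vanish on the boundary.

\subsection{Liouville theorems on arbitrary MSS applicable domains}

Our main result holds for every order and every outer domain.

\begin{thm}\label{outer}
Let $\Omega$ be an outer domain, $a>-2m$, $1<p<+\infty$ and $p\le p_c(a)$. If $p=p_c(a)$, assume that $\Omega$ is not a cone. Then every solution of \eqref{PDE} which is regular at the origin vanishes identically.
\end{thm}

In inner domains nothing is required at the origin.

\begin{thm}\label{inner}
Let $\Omega$ be an inner domain, $n>2m$, $a>-2m$ and $p_c(a)\le p<+\infty$. If $p=p_c(a)$, assume that $\Omega$ is not a cone. Let $u$ solve \eqref{PDE}. If $\Omega$ is unbounded, assume that $u=O(|x|^{-\beta})$ at infinity for some $\beta>\frac{n-2m}2$. Then $u\equiv0$.
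\end{thm}

For comparison, \cite[Theorem 1.23]{DQ} assumes $u=o(|x|^{2m-n})$ at infinity. At the critical exponent it also needs $\Omega$ to be bounded and $u=o(|x|^{-(n-2m)/2})$ at the origin.

Neither range of exponents can be enlarged.

\begin{thm}\label{sharp}
Let $n>2m$ and $a>-2m$. Problem \eqref{PDE} has a positive solution in $\{|x|>1\}$ for every $p>p_c(a)$, and in $\{0<|x|<1\}$ for every $1<p<p_c(a)$.
\end{thm}

\begin{rem}
(i) Cones must be excluded at the critical exponent. The bubble $c(1+|x|^2)^{-(n-2m)/2}$ is a solution in $\R^n\setminus\{0\}$ when $a=0$; for proper cones and $m=1$, see \cite{E}. In a cone, our proof shows that a solution satisfying the other hypotheses equals one of its Kelvin transforms.

(ii) The exponent $p=1$ must be excluded. For even $m$, $a=0$ and $p=1$, the function $\sinh x_n$ solves \eqref{PDE} in the half space.

(iii) The blowing-up argument of \cite[Section 4.3]{DQ} assumes that the limiting cones are $\frac1{2^k}$-spaces only in order to have a Liouville theorem. Theorem \ref{outer} provides one in every cone.
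\end{rem}

\subsection{Integral representation and the MSS in integral forms}

Let $A$ be the Dirichlet Laplacian of $\Omega$, so that $A=-\Delta$ on $D(A)=\{\psi\in H^1_0(\Omega):\Delta\psi\in L^2(\Omega)\}$. Let $P_t=e^{-tA}$. We use the same letter for an operator and its kernel. For real $s>0$, put
\[
G_s(x,y):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_t(x,y)\dd t\in(0,+\infty],\qquad x,y\in\Omega.
\]
Then $G_m$ is the $m$-fold iterate of the Green function $G_1$, that is, the Navier Green function.

The super poly-harmonic property is known in the whole space \cite{WX,NY} and in the half space \cite{CFL}. We show that it needs no geometric hypothesis at all.

\begin{thm}\label{rep}
Let $\Omega\subset\R^n\setminus\{0\}$ be any domain, and let $u\ge0$ satisfy the Navier conditions. Suppose that $F:=(-\Delta)^mu$ is nonnegative and is bounded on $\Omega\cap\{R^{-1}<|x|<R\}$ for each $R$. Suppose also that, for some $c>0$, $a>-2m$, $p>1$ and $R_0\ge1$,
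\begin{equation}\label{super}
F\ge c|x|^au^p\qquad\text{in }\Omega\setminus B_{R_0}.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(a)] $u$ is regular at the origin;
\item[(b)] $n>2m$, $p>\frac{n+a}{n-2m}$, and \eqref{super} holds in all of $\Omega$.
\end{itemize}
Then $u=G_mF$, and $v_j=G_{m-j}F\ge0$ in $\Omega$ for $1\le j\le m-1$.
\end{thm}

Next we consider, for any real $s>0$, the integral equation
\begin{equation}\label{IE}
u(x)=\int_\Omega G_s(x,y)F(y)\dd y,\qquad F(y):=f(y,u(y)).
\end{equation}
Here $f:\Omega\times[0,\infty)\to[0,\infty)$ is a Borel function. For noninteger $s$, equation \eqref{IE} corresponds to the spectral power $A^s$; we do not treat the restricted fractional Laplacian of \cite{DQ}. The following hypotheses are modelled on those of \cite{DQ}.
\begin{itemize}
\item[$(\mathbf{f_0})$] $R^{\frac{n+2s}2}f(Rx,R^{-\frac{n-2s}2}z)>f(x,z)$ for $x\in\Omega$, $z>0$ and admissible $R$.
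\item[$(\mathbf{f_1})$] $f(x,z)$ is nondecreasing in $z$.
\item[$(\mathbf{f_2})$] For all $\lambda,M>0$ there is a weight $h$ on $\Omega_\lambda$ such that $f(x,z)-f(x,z')\le h(x)(z-z')$ for $x\in\Omega_\lambda$ and $0\le z'\le z\le M$.
\item[$(\mathbf{f_3})$] There are a closed ball $D\subset\Omega$, $c>0$, $a\in\R$ and $p\ge1$ such that $f(Rx,z)\ge cR^az^p$ for $x\in D$, $z\ge0$ and admissible $R$. Moreover,
\begin{equation}\label{delta}
\delta:=2s+a-\tfrac12(p-1)(n-2s)
\end{equation}
is positive in the outer case and negative in the inner case.
\end{itemize}
A \emph{weight} on $\Omega_\lambda$ is a function $h\ge0$ such that $h\in L^{n/2s}(\Omega_\lambda)$ if $2s<n$, $h\in L^q(\Omega_\lambda)$ for some $q>1$ if $2s=n$, and $h=C|x|^{-2b}$ with $0\le b<s$ if $2s>n$.

\begin{thm}\label{ie}
Let $s>0$. Let $\Omega$ be an outer domain, or a bounded inner domain with $2s<n$, and assume $(\mathbf{f_0})$--$(\mathbf{f_3})$. Let $u\in C(\Omega)$ be a nonnegative solution of \eqref{IE} which is bounded on each $\Omega_\lambda$. If $2s>n$, assume also that $uF\in L^1(\Omega_\lambda)$ for each $\lambda$. Then $u\equiv0$.
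\end{thm}

\begin{cor}\label{cor}
Let $\Omega$ be an outer domain. Let $f\ge0$ be continuous on $(\overline\Omega\setminus\{0\})\times[0,\infty)$ and satisfy $(\mathbf{f_0})$--$(\mathbf{f_2})$ with $s=m$. Suppose that $f(x,z)\ge c|x|^az^p$ for large $|x|$, where $c>0$, $a>-2m$ and $1<p<p_c(a)$. Then every nonnegative solution of the Navier problem for $(-\Delta)^mu=f(x,u)$ which is regular at the origin vanishes identically.
\end{cor}

The scheme of the MSS in integral forms is that of \cite{DQ0,DQ}. We add three ingredients.

First, we derive the reflection inequality for $G_s$ from a monotonicity property of Brownian bridges, which follows from Doob's representation of the bridge \cite{Do}. Liang and Wang \cite{LW} likewise pass from the heat kernel to $G_s$, in order to prove convexity properties.

Second, the test function method of Mitidieri and Pohozaev \cite{MP}, which Ng\^o and Ye \cite{NY} use in $\R^n$, needs cut-off functions that respect the Navier conditions. We run the method in the time variable of the heat semigroup instead, and localize by the wave equation technique of \cite{CGT}.

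Third, at the critical exponent we use the familiar principle that monotone solutions are stable (see e.g. \cite{DSS}), together with a universal bound on the interaction between different scales.

Section 2 concerns the kernel $G_s$, and Section 3 proves Theorem \ref{ie}. Theorem \ref{rep} is proved in Section 4, the Liouville theorems for the differential equations in Section 5, and Theorem \ref{sharp} in Section 6.

Throughout, functions and kernels are extended by zero outside $\Omega$, and $B_R=B_R(0)$. The letter $C$ denotes positive constants which may change at each occurrence.

\section{Properties of Green's function on MSS applicable domains}

\subsection{Brownian bridges and the reflection inequality}

Let $\gamma_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and let $W$ be Brownian motion with generator $\Delta$, started at $0$. In every open set,
\begin{equation}\label{bridge}
P_t(x,y)=\gamma_t(x-y)\,q(t,x,y),
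\end{equation}
where $q(t,x,y)$ is the probability that the Brownian bridge of duration $t$ from $x$ to $y$, endpoints included, lies in $\Omega$ (see \cite{Sim}). Since $\Omega$ is connected, $q>0$ exactly when $x,y\in\Omega$.

\begin{lem}\label{mono}
Fix $t>0$ and $x,y\ne0$. The function $(\sigma,\tau)\mapsto q(\sigma\tau t,\sigma x,\tau y)$ on $(0,\infty)^2$ is nondecreasing in each variable if $\Omega$ is outer, and nonincreasing in each variable if $\Omega$ is inner.
\end{lem}

\begin{proof}
The bridge with data $(t,x,y)$, evaluated at time $tr/(1+r)$, has the law of the process
\[
X_r=\frac{x+ry+\sqrt t\,W_r}{1+r},\qquad 0\le r\le\infty,
\]
with $X_\infty=y$. Write this formula for the data $(\sigma\tau t,\sigma x,\tau y)$, and replace $r$ by $r\sigma/\tau$. The process $(W_{r\sigma/\tau})_r$ has the law of $(\sqrt{\sigma/\tau}\,W_r)_r$. So the reparametrized bridge has the law of
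\[
\frac{\sigma(x+ry+\sqrt t\,W_r)}{1+r\sigma/\tau}=\frac{1+r}{\sigma^{-1}+r\tau^{-1}}\,X_r .
\]
The scalar factor is nondecreasing in $\sigma$ and in $\tau$, and $X$ depends on neither. The lemma follows from the definition of outer and inner domains.
\end{proof}

Replacing $t$ by $\sigma\tau t$ in the definition of $G_s$ gives
\begin{equation}\label{Gst}
(\sigma\tau)^{\frac{n-2s}2}G_s(\sigma x,\tau y)=\int_0^\infty\frac{t^{s-1}}{\Gamma(s)(4\pi t)^{n/2}}\,e^{-\frac{|\sigma x-\tau y|^2}{4\sigma\tau t}}q(\sigma\tau t,\sigma x,\tau y)\dd t .
\end{equation}
In particular, $G_s(Rx,Ry)\ge R^{2s-n}G_s(x,y)$ for admissible $R$. Hence, if $u=G_sF$ with $F\ge0$, then for admissible $R$,
\begin{equation}\label{dil}
u^R(x):=R^{\frac{n-2s}2}u(Rx)\ge\int_\Omega G_s(x,y)R^{\frac{n+2s}2}F(Ry)\dd y .
\end{equation}

Put $x^\lambda=\lambda^2x/|x|^2$, and define the Kelvin transforms
\[
u_\lambda(x)=\Big(\frac\lambda{|x|}\Big)^{n-2s}u(x^\lambda),\qquad F_\lambda(x)=\Big(\frac\lambda{|x|}\Big)^{n+2s}F(x^\lambda).
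\]
For $x,y\in H_\lambda$, set $d=\lambda^{-2}(\lambda^2-|x|^2)(\lambda^2-|y|^2)>0$ and
\begin{equation}\label{Lam}
\Lambda_\lambda(x,y):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(1-e^{-d/4t}\big)P_t(x,y)\dd t .
\end{equation}

\begin{lem}[Reflection inequality]\label{refl}
There is a kernel $\Lambda'_\lambda\ge\Lambda_\lambda$ on $H_\lambda\times H_\lambda$, positive whenever $x^\lambda,y^\lambda\in\Omega$, with the following property. If $F\ge0$ and $u=G_sF$ is finite everywhere, then for $x\in H_\lambda$,
\begin{equation}\label{key}
u_\lambda(x)-u(x)\ge\int_{H_\lambda}\Lambda'_\lambda(x,y)F_\lambda(y)\dd y-\int_{H_\lambda}\Lambda_\lambda(x,y)F(y)\dd y,
\end{equation}
and both integrals are finite.
\end{lem}

\begin{proof}
Let $\sigma=\lambda^2/|x|^2$ and $\tau=\lambda^2/|y|^2$; both are admissible. For $i,j\in\{0,1\}$, put $q_{ij}=q(\sigma^i\tau^jt,\sigma^ix,\tau^jy)$. Lemma \ref{mono} gives
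\[
q_{00}\le q_{10}\le q_{11},\qquad q_{00}\le q_{01}\le q_{11}.
\]
The quantity $|\sigma^ix-\tau^jy|^2/(\sigma^i\tau^j)$ equals $|x-y|^2$ if $i=j$, and $|x-y|^2+d$ if $i\ne j$. Write $\kappa=e^{-d/4t}$ and $\mathrm d\mu=\Gamma(s)^{-1}t^{s-1}\gamma_t(x-y)\dd t\dd y$ on $(0,\infty)\times H_\lambda$. Using \eqref{Gst} and the change of variable $y\mapsto y^\lambda$ outside $H_\lambda$, we find
\[
u(x)=\int(q_{00}F+\kappa q_{01}F_\lambda)\dd\mu,\qquad
u_\lambda(x)=\int(\kappa q_{10}F+q_{11}F_\lambda)\dd\mu .
\]
Now $q_{11}-\kappa q_{01}\ge(1-\kappa)q_{11}$ and $q_{00}-\kappa q_{10}\le(1-\kappa)q_{00}$. Subtraction gives \eqref{key}, with $\Lambda'_\lambda=\Gamma(s)^{-1}\int_0^\infty t^{s-1}(1-\kappa)\gamma_t(x-y)q_{11}\dd t$.
\end{proof}

\subsection{A small region principle}

The next lemma is needed only when $2s>n$. Its proof uses the Gaussian weights familiar from self-similar variables \cite{EK}.

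\begin{lem}\label{decay}
Let $\Omega$ be outer, and suppose that
\begin{equation}\label{fin}
\int g\,G_sg<\infty\quad\text{for some nonzero }g\in L^2(\Omega),\ g\ge0.
\end{equation}
Then $\|P_t|x|^{-b}\|_{2\to2}\le C_bt^{-b/2}$ for all $t>0$ and $0\le b<s$.
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty(\Omega)$ with $\|\phi\|_2=1$, put $\nu_\phi=\|\nabla\phi\|_2\||x|\phi\|_2$. Let $\nu=\inf\nu_\phi$. We first show that $\nu\ge s$.

Let $U=P_tg>0$, $\ell^2=4t\|\nabla\phi\|_2/\||x|\phi\|_2$ and $\psi=\ell^{-n/2}\phi(x/\ell)$. For large $t$, the function $\psi$ is supported in $\Omega$. Since $\partial_t\psi^2=-\frac1{2t}\operatorname{div}(x\psi^2)$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\psi^2\log U
&=\int\Big[\psi^2|\nabla\log U|^2-2\psi\nabla\log U\cdot\Big(\nabla\psi-\frac{x\psi}{4t}\Big)\Big]\\
&\ge-\Big\|\nabla\psi-\frac{x\psi}{4t}\Big\|_2^2=-\frac1t\Big(\frac{\nu_\phi}2+\frac n4\Big).
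\end{align*}
By the inequalities of Jensen and Cauchy--Schwarz,
\[
t^{-\nu_\phi/2-n/4}\le C\int\psi^2U\le Ct^{-n/4}\|U\|_2
\]
for large $t$. Condition \eqref{fin} says that $\int_0^\infty t^{s-1}\|U\|_2^2\dd t<\infty$. Therefore $\nu_\phi>s$, and so $\nu\ge s$.

Now let $\varphi\in L^2$ be supported in $B_r$, and put $V=e^{|x|^2/8(t+r^2)}P_t\varphi$. Then
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|V\|_2^2=-\|\nabla V\|_2^2-\frac{\||x|V\|_2^2}{16(t+r^2)^2}\le-\frac{\nu}{2(t+r^2)}\|V\|_2^2 .
\]
We perform this computation on smooth bounded subdomains, integrate in $t$, and let the subdomains exhaust $\Omega$. The result is $\|P_t\one_{B_r}\|_{2\to2}\le C(r^2/t)^{\nu/2}$. Splitting $B_{\sqrt t}$ into dyadic annuli, we obtain
\[
\|P_t|x|^{-b}\|_{2\to2}\le t^{-b/2}+Ct^{-b/2}\sum_{j\ge0}2^{j(b-\nu)}.\qedhere
\]
\end{proof}

We measure the size of a set by the finite measure $|E|_*:=\int_Ee^{-|x|}\dd x$.

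\begin{lem}[Small region principle]\label{small}
Let $\Omega$ be outer, or inner with $2s<n$, and assume \eqref{fin}. Let $h$ be a weight on $\Omega_\mu$. Then there is $\eps>0$ such that
\[
\iint\Lambda_\lambda(x,y)g(x)g(y)\dd x\dd y\le\frac12\int\frac{g^2}h
\]
whenever $H_\lambda\subset H_\mu$ and $g\ge0$ vanishes outside a set $E\subset\Omega_\lambda$ with $|E|_*<\eps$. Here $0/0=0$.
\end{lem}

\begin{proof}
If $2s<n$, then $\Lambda_\lambda\le C|x-y|^{2s-n}$. By the Hardy--Littlewood--Sobolev and H\"older inequalities, the left side is at most $C\|h\|_{L^{n/2s}(E)}\int g^2/h$. The norm of $h$ tends to zero with $|E|_*$.

If $2s\ge n$, then $\Omega$ is outer, $E\subset B_\mu$ and $1-e^{-d/4t}\le\min\{1,\mu^2/t\}$. For $2s=n$ this gives $\Lambda_\lambda\le C|x-y|^{-2\theta}$ for every $\theta\in(0,1)$. The previous argument applies with $s-\theta$ in place of $s$ and $\theta$ small.

For $2s>n$ we have $h=C|x|^{-2b}$. Put $N_E(t)=\|P_{t/2}|x|^{-b}\one_E\|_{2\to2}$. The left side is at most
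\[
C\int_0^\infty t^{s-1}\min\{1,t^{-1}\}N_E(t)^2\dd t\cdot\int\frac{g^2}h .
\]
Fix $b'$ with $\max\{b,s-1\}<b'<s$. Lemma \ref{decay} gives $N_E(t)^2\le C\min\{t^{-b},t^{-b'}\}$. Splitting $E$ at $|x|=r$, we also get
\[
N_E(t)\le Cr^{b'-b}t^{-b'/2}+Cr^{-b}t^{-n/4}|E|^{1/2}\qquad\text{for all }r>0.
\]
By dominated convergence, the integral in $t$ tends to zero with $|E|$.
\end{proof}

\section{The method of scaling spheres in integral forms: proof of Theorem \ref{ie}}

We state the scaling procedure in a form that also covers critical nonlinearities.

\begin{prop}\label{mss}
Let $\Omega$ be outer, or inner with $2s<n$. Assume $(\mathbf{f_1})$, and assume $(\mathbf{f_0})$ with $\ge$ in place of $>$. Let $u\in C(\Omega)$ be a positive solution of \eqref{IE}. Suppose that each $\Omega_\mu$ carries a weight $h$ such that
\begin{equation}\label{L}
\begin{gathered}
F(x)-f(x,z)\le h(x)(u(x)-z)\quad\text{for }x\in\Omega_\mu,\ 0\le z\le u(x),\\
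\int_{\Omega_\mu}u\min\{F,hu\}<\infty .
\end{gathered}
\end{equation}
Then one of the following holds:
\begin{itemize}
\item[(A)] for some $\lambda$, we have $u_\lambda\ge u$ in $\Omega_\lambda$ and $F_\lambda=F$ a.e.\ in $H_\lambda$;
\item[(B)] $u^R>u$ in $\Omega$ for every admissible $R$.
\end{itemize}
\end{prop}

\begin{proof}
Condition \eqref{fin} holds with $g=\min\{F,1\}\one_B$ for a suitable ball $B\Subset\Omega$. The weak form of $(\mathbf{f_0})$, with $R=\lambda^2/|y|^2$, gives
\begin{equation}\label{Fl}
F_\lambda(y)\ge f(y,u_\lambda(y)),\qquad y\in\Omega_\lambda .
\end{equation}
Let $E_\lambda=\{x\in\Omega_\lambda:u_\lambda(x)<u(x)\}$ and $I=\{\lambda>0:E_\lambda=\emptyset\}$.

\medskip
\emph{Step 1. Starting the sphere.} Fix $\mu$, take $h$ from \eqref{L}, and take $\eps$ from Lemma \ref{small}. We claim that
\begin{equation}\label{claim}
H_\lambda\subset H_\mu\ \text{ and }\ |E_\lambda|_*<\eps\quad\Longrightarrow\quad\lambda\in I .
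\end{equation}
On $\Omega_\lambda$, put $w=(u-u_\lambda)_+$ and $g=(F-F_\lambda)_+$. By \eqref{Fl}, $(\mathbf{f_1})$ and \eqref{L}, we have $g\le\min\{F,hw\}$ and $\int gw<\infty$. By \eqref{key}, $w\le\Lambda_\lambda g$. Therefore
\[
\int gw\le\int g\,\Lambda_\lambda g\le\frac12\int\frac{g^2}h\le\frac12\int gw .
\]
So $\int gw=0$. It follows that $g=0$ a.e., and then $w\equiv0$. This proves \eqref{claim}. Since $|H_\lambda|_*\to0$ as $\lambda\to0$ in the outer case, and as $\lambda\to\infty$ in the inner case, $I$ is not empty.

\medskip
\emph{Step 2. Scaling the sphere through all radii.} Assume that (A) fails, and let $\lambda_0\in I$. By \eqref{Fl} and $(\mathbf{f_1})$, $F_{\lambda_0}\ge F$ in $H_{\lambda_0}$. The inequality is strict on a set of positive measure, and $y^{\lambda_0}\in\Omega$ on that set. Hence \eqref{key} gives
\begin{equation}\label{strict}
u_{\lambda_0}(x)-u(x)\ge\int_{H_{\lambda_0}}\Lambda'_{\lambda_0}(x,y)(F_{\lambda_0}-F)(y)\dd y>0,\qquad x\in\Omega_{\lambda_0}.
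\end{equation}
By continuity, $\one_{E_\lambda}(x)\to0$ as $\lambda\to\lambda_0$ whenever $|x|\ne\lambda_0$. Thus $|E_\lambda|_*\to0$. Applying \eqref{claim} with $H_\mu\supsetneq H_{\lambda_0}$, we see that $I$ is open. It is closed in $(0,\infty)$ by continuity.

So $I=(0,\infty)$, and \eqref{strict} holds for every $\lambda_0$. The choice $\lambda_0=\sqrt R\,|x|$ gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ie}]
Suppose that $u\not\equiv0$. Then $F$ is not zero a.e., and $u>0$ in $\Omega$. The first line of \eqref{L} follows from $(\mathbf{f_2})$. The second is a hypothesis if $2s>n$, and otherwise it holds because $u$ is bounded and $h$ is integrable on $\Omega_\mu$. So Steps 1 and 2 apply. The last step uses only \eqref{L}, $(\mathbf{f_0})$, $(\mathbf{f_1})$ and $(\mathbf{f_3})$.

\medskip
\emph{Step 3. The lower bound and the contradiction.} If (A) held, then $\Omega_\lambda$ would be nonempty, since otherwise $F=0$ a.e. By $(\mathbf{f_0})$, inequality \eqref{Fl} is strict, so that $F_\lambda>F$ in $\Omega_\lambda$. This contradicts (A). Hence (B) holds, and
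\[
M_R:=\min_Du^R\ge\min_Du>0 .
\]
By \eqref{dil} and $(\mathbf{f_3})$,
\[
M_R\ge cR^\delta M_R^p\,\inf_{x\in D}\int_DG_s(x,y)\dd y .
\]
The infimum is positive and $p\ge1$, so $R^\delta$ is bounded over all admissible $R$. This contradicts the sign of $\delta$.
\end{proof}

\section{The super poly-harmonic property on arbitrary domains: proof of Theorem \ref{rep}}

In this section $\Omega$, $u$ and $F=v_m$ are as in Theorem \ref{rep}.

\subsection{Tools}

Put $p'=p/(p-1)$. Let $k$ be the least integer with $k>\max\{mp',n/4\}$, and let $K=2k$. Write $\|\psi\|_{(j)}=\|(1+A)^j\psi\|_2$ for $j\in\mathbb Z$, and $D(A^\infty)=\bigcap_jD(A^j)$. The operators
\[
S_r:=(1+r^2A)^{-k}=\int_0^\infty\zeta(t)P_{r^2t}\dd t,\qquad\zeta(t)=\frac{t^{k-1}e^{-t}}{(k-1)!},
\]
preserve positivity. By \eqref{bridge}, $\|S_r\|_{2\to\infty}\le Cr^{-n/2}$. In particular, $D(A^k)\subset L^\infty$.

We use two known facts.

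\emph{Finite propagation} \cite{CGT,Sik}. Let $\Phi$ be even, bounded and continuous on $\R$, with Fourier transform supported in $[-\rho,\rho]$. Then, for $g\in L^2$, the function $\Phi(\sqrt A)g$ is supported within distance $\rho$ of $\operatorname{supp}g$. This needs only the Davies--Gaffney estimate, which $P_t$ inherits from the free heat semigroup.

\emph{Iteration} \cite[Lemma 1.1]{GG}. Let $N\ge0$ be bounded on $[1,2]$. Suppose that $N(r)\le\vartheta N(r')+M(r'-r)^{-L}$ for all $r<r'$, with $0\le\vartheta<1$. Then $N(1)\le C(\vartheta,L)M$.

Call an even smooth real function $\Psi$ a \emph{symbol} if $|\Psi^{(j)}(\xi)|\le C_j(1+|\xi|)^{-j}$ for all $j\ge0$. Fix an even real Schwartz function $\phi$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Put
\[
\Psi_\rho(\xi)=\int\Psi(\xi-\eta/\rho)\phi(\eta)\dd\eta .
\]
Then $\Psi_\rho(\sqrt A)$ enlarges supports by at most $\rho$. For all $\rho>0$ and all integers $L\ge1$,
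\begin{equation}\label{symb}
|\Psi(\xi)-\Psi_\rho(\xi)|\le C_L\rho^{-L}(1+|\xi|)^{-L}.
\end{equation}
Indeed, $\Psi(\xi-\eta)$ differs from its Taylor polynomial of degree $L-1$ in $\eta$ by at most $C_L|\eta|^L(1+|\xi|)^{-L}$, as one sees by treating the cases $2|\eta|\le1+|\xi|$ and $2|\eta|>1+|\xi|$ separately. Moreover, $\int\phi=1$ and the higher moments of $\phi$ vanish.

\begin{lem}\label{green}
The identity
\begin{equation}\label{weak}
\int F\psi=\int u\,A^m\psi
\end{equation}
holds for all $\psi\in D(A^m)$ with compact support in $\R^n\setminus\{0\}$.

If $v_0,\dots,v_{m-1}$ are bounded near $0$, then \eqref{weak} holds for all $\psi\in D(A^\infty)$ with bounded support. In that case, for each $R$, we also have $\int_{B_R}F|\psi|\le C_R\|\psi\|_{(K)}$ for $\psi\in D(A^K)$, and $uF\in L^1(B_R)$ if $m\ge2$.
\end{lem}

\begin{proof}
Let $j\le m-1$, $\chi\in C_c^\infty(\R^n\setminus\{0\})$ and $w_\eps=\operatorname{sgn}(v_j)(|v_j|-\eps)_+$. Then $\chi w_\eps$ has compact support in $\Omega$, and
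\begin{equation}\label{cacc}
\int|\nabla(\chi w_\eps)|^2=\int\chi^2w_\eps v_{j+1}+\int w_\eps^2|\nabla\chi|^2 .
\end{equation}
Letting $\eps\to0$ gives $\chi v_j\in H^1_0(\Omega)$ for every such $\chi$, and hence $\chi v_j\in D(A)$. By self-adjointness, $\int v_{j+1}\psi=\int v_jA\psi$ for all $\psi\in D(A)$ with compact support in $\R^n\setminus\{0\}$. Iterating this gives the first assertion.

Now let $v_0,\dots,v_{m-1}$ be bounded near $0$. Put $\eta_\eps(x)=\eta(\log|x|/\log\eps)$, where $\eta$ is smooth and nonincreasing, $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Since $n\ge2$, we have $\|\nabla\eta_\eps\|_2+\|\Delta\eta_\eps\|_1\to0$ as $\eps\to0$. So, for $\psi\in D(A)\cap L^\infty$ with bounded support,
\begin{equation}\label{cut}
\int v_{j+1}\eta_\eps\psi=\int v_j(\eta_\eps A\psi-2\nabla\eta_\eps\cdot\nabla\psi-\psi\Delta\eta_\eps)\longrightarrow\int v_jA\psi .
\end{equation}
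If also $\psi\ge0$, then Fatou's lemma gives
\begin{equation}\label{fatou}
\int F\psi\le\int v_{m-1}A\psi .
\end{equation}
Take $0\le\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $B_R$. For $\psi\in D(A^K)$, the function $\bar\psi=(1+A)^{-1}|(1+A)\psi|$ lies in $D(A)\cap L^\infty$, and $\bar\psi\ge|\psi|$. Applying \eqref{fatou} to $\chi\bar\psi$ yields $\int_{B_R}F|\psi|\le C_R\|\psi\|_{(1)}$. Dominated convergence on the left of \eqref{cut} now gives \eqref{weak}.

Finally, let $m\ge2$. Then \eqref{cacc}, with $j=0$ and the cut-off $\chi\eta_\eps$, shows that $\chi u\in H^1_0(\Omega)$. As $\chi$ is arbitrary and $v_1$ is locally bounded, $\chi u\in D(A)$. So \eqref{fatou} applies to $\chi u$.
\end{proof}

\subsection{A universal estimate up to the boundary}

\begin{lem}\label{univ}
Let $|x_0|>2\ell>0$ and $\omega>0$. Suppose that $\ell^{2m}F\ge\omega^{1-p}u^p$ at each point of $B_{2\ell}(x_0)$ where $u>\omega$. Then, for all $R\ge\ell$ and $\psi\in D(A^K)$,
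\[
\int_{B_\ell(x_0)}(u+\ell^{2m}F)|\psi|\le C\omega\,\ell^nR^{-n/2}\|(1+R^2A)^K\psi\|_2,
\]
where $C$ depends only on $n,m,p$.
\end{lem}

\begin{proof}
After dilating $\Omega$ and dividing $u$ by $\omega$, we may assume that $\ell=\omega=1$. Then
\begin{equation}\label{young}
u\le\eps F+\eps^{-1/(p-1)}\quad\text{in }B_2(x_0),\qquad0<\eps\le1 .
\end{equation}
For $1\le r\le2$, let $\chi_r=\one_{B_r(x_0)}$ and $N(r)=\|S_1(\chi_rF)\|_2$. The function $N$ is bounded and nondecreasing. By \eqref{young}, $\|S_1(\chi_ru)\|_2\le N(r)+C$.

Let $1\le r<r'=r+3\rho\le2$ and $\tau=\theta\rho^2$, where $\theta\in(0,1)$ will be chosen below. Since $k>m$, integration by parts gives
\[
A^mS_\tau=\tau^{-2m}\int_0^\infty\zeta^{(m)}(t)P_{\tau^2t}\dd t .
\]
Here $|\zeta^{(m)}|\le c_0(1+t^{-1})^m\zeta$ for some $c_0\ge1$. Under the integral sign, apply \eqref{young} with $\eps=\tau^{2m}/[2c_0(1+t^{-1})^m]$. The function $(1+t^{-1})^{mp'}\zeta$ is integrable because $k>mp'$. We obtain the pointwise bound
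\begin{equation}\label{absorb}
A^mS_\tau(\chi_{r'}u)\le\tfrac12S_\tau(\chi_{r'}F)+C\tau^{-2mp'} .
\end{equation}

Let $\Psi(\xi)=(1+\xi^2)^{-k}$, and write $S_\tau=Q+Z$ with $Q=\Psi_{\rho/\tau}(\tau\sqrt A)$. The operator $Q$ enlarges supports by at most $\rho$. Since $(\rho/\tau)^2(1+\tau|\xi|)^2\ge\theta^{-1}(1+|\xi|)$, estimate \eqref{symb} gives $\|(1+A)^{k+m}Z\|_{2\to2}\le C\theta$. Hence $Q$ maps $L^2$ into $D(A^m)$, and
\begin{equation}\label{Z}
\|Zg\|_2+\|A^mZg\|_2\le C\theta\|S_1g\|_2,\qquad g\in L^2 .
\end{equation}

Apply \eqref{weak} to $Q\varphi$, where $\varphi\in L^2$ is supported in $B_{r+\rho}(x_0)$. This shows that $Q(\chi_{r'}F)=A^mQ(\chi_{r'}u)$ in $B_{r+\rho}(x_0)$. By \eqref{absorb}, in that ball,
\[
0\le S_\tau(\chi_rF)\le S_\tau(\chi_{r'}F)\le C\tau^{-2mp'}+2Z(\chi_{r'}F)-2A^mZ(\chi_{r'}u).
\]
Outside that ball, $S_\tau(\chi_rF)=Z(\chi_rF)$. Since $\tau\le1$, the spectral theorem and \eqref{Z} give
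\[
N(r)\le\|S_\tau(\chi_rF)\|_2\le C\theta N(r')+C(\theta\rho^2)^{-2mp'} .
\]
Choose $\theta$ so that $C\theta\le\frac12$. The iteration lemma yields $N(1)\le C$.

Thus $g=\chi_1(u+F)$ satisfies $\|S_1g\|_2\le C$. For every $\rho\ge1$, we have $S_1g=(\Psi-\Psi_\rho)(\sqrt A)g$ outside $B_{1+\rho}(x_0)$. By \eqref{symb}, this function has $L^2$ norm at most $C\rho^{-2k}$. As $2k>n/2$, a dyadic summation gives $\|S_1g\|_1\le C$. Finally, $|\psi|\le S_1|(1+A)^k\psi|$, and so, for $R\ge1$,
\[
\int g|\psi|\le C\|(1+A)^k\psi\|_\infty\le CR^{-n/2}\|(1+R^2A)^K\psi\|_2 .\qedhere
\]
\end{proof}

\begin{lem}\label{glob}
Identity \eqref{weak} holds for all $\psi\in D(A^\infty)$ with bounded support. Moreover, there are constants $M,L_0>0$ such that
\begin{equation}\label{poly}
\int_{B_R}(u+F)|\psi|\le MR^{L_0}\|\psi\|_{(K)},\qquad R\ge1,\ \psi\in D(A^K).
\end{equation}
In case (b), these constants depend only on $n,m,p,a,c$.
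\end{lem}

\begin{proof}
Suppose first that $n>2m$. Put $\alpha=0$ in case (a) and $\alpha=\frac{2m+a}{p-1}$ in case (b). In both cases $0\le\alpha<n-2m$. Lemma \ref{univ} applies with $\ell=|x_0|/4$ and $\omega=C|x_0|^{-\alpha}$. This is so for all $x_0\ne0$ in case (b), and for $0<|x_0|\le R_0+3$ in case (a). Each dyadic annulus is covered by a bounded number of such balls. Summing over the annuli gives
\begin{equation}\label{ball}
\int_{B_R}(u+R^{2m}F)|\psi|\le CR^{\frac n2-\alpha}\|(1+R^2A)^K\psi\|_2 ,
\end{equation}
for all $R>0$ in case (b), and for $R\le R_0+3$ in case (a). This proves \eqref{poly} in case (b).

In case (a), the integral over $B_{R_0+3}$ is controlled by \eqref{ball} if $n>2m$, and by Lemma \ref{green} if $n\le2m$. The rest of $B_R$ is covered by $CR^n$ unit balls with $R_0+3\le|x_0|\le R$. On each of them Lemma \ref{univ} applies with both scales equal to $1$ and $\omega=C|x_0|^{-a/(p-1)}$. This proves \eqref{poly}.

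By Lemma \ref{green}, it remains to prove \eqref{weak} when $n>2m$. Take an even real Schwartz function $\Phi$ with $\Phi(0)=1$ and Fourier transform supported in $[-1,1]$. Put
\[
\psi_\eps=\Phi(\eps\sqrt A)\psi,\qquad\sigma_\eps=\Phi(\eps\sqrt A)(\one_{B_{2\eps}}\psi).
\]
The function $\psi_\eps-\sigma_\eps$ has bounded support and vanishes in $B_\eps$, so it satisfies \eqref{weak}. The functions $\psi_\eps$ have uniformly bounded supports and converge to $\psi$ in every norm $\|\cdot\|_{(j)}$. By \eqref{poly}, their contributions to \eqref{weak} converge to those of $\psi$.

The function $\sigma_\eps$ is supported in $\overline{B_{3\eps}}$. Since $\psi$ is bounded, $\|(1+\eps^2A)^{K+m}\sigma_\eps\|_2\le C\eps^{n/2}$. So \eqref{ball} gives
\[
\int F|\sigma_\eps|+\int u|A^m\sigma_\eps|\le C\eps^{n-2m-\alpha}\to0 .\qedhere
\]
\end{proof}

We record a consequence. Fix an integer $L>4K+L_0$. Let $\Psi$ be a symbol, and let $\varphi\in L^2$ be supported in $\overline{B_R}$, $R\ge1$. Then, for all $\rho>0$,
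\begin{equation}\label{tail}
\int(u+F)\big|(\Psi-\Psi_\rho)(\sqrt A)\varphi\big|\le CM(R+\rho)^{L_0}\rho^{-L}\|\varphi\|_{(-K)} ,
\end{equation}
where $C$ depends only on $\Psi$, $L$ and $L_0$. To see this, expand the function in the series $\sum_{j\ge0}(\Psi_{2^{j+1}\rho}-\Psi_{2^j\rho})(\sqrt A)\varphi$. The $j$-th term is supported in $\overline{B_{R+2^{j+1}\rho}}$. By \eqref{symb}, its norm $\|\cdot\|_{(K)}$ is at most $C(2^j\rho)^{-L}\|\varphi\|_{(-K)}$. Now apply \eqref{poly} to each term.

\subsection{Proof of Theorem \ref{rep}}

Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $T\ge1$, put
\begin{equation}\label{zT}
\zeta_T(t)=\frac{t^{m-1}}{(m-1)!}\,\eta(t/T)^k,\qquad\Psi(\xi)=\int_0^\infty\zeta_T(t)e^{-t\xi^2}\dd t .
\end{equation}
Then $\Psi$ is a symbol. Let $0\le\varphi\in C_c^\infty(\Omega)$ and $\psi=\Psi(\sqrt A)\varphi$.

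By Lemma \ref{glob}, identity \eqref{weak} holds for $\Psi_\rho(\sqrt A)\varphi$. Let $\rho\to\infty$, using \eqref{tail} for $\varphi$ and for $A^m\varphi$. We find that \eqref{weak} holds for $\psi$, with both sides absolutely convergent. Integration by parts in $t$ gives
\[
A^m\psi=\varphi+\int_T^{2T}\zeta_T^{(m)}(t)P_t\varphi\dd t .
\]
Put $y(t)=\int uP_t\varphi$, $z(t)=\int FP_t\varphi$ and $I_T=\int_0^\infty\zeta_Tz\dd t=\int F\psi<\infty$. Then
\[
\Big|I_T-\int u\varphi\Big|\le\int_T^{2T}|\zeta_T^{(m)}|\,y\dd t .
\]

Let $a_-=\max\{-a,0\}<2m$. To estimate $y$, use \eqref{poly} in $B_{R_0}$, and use \eqref{super} and H\"older's inequality outside $B_{R_0}$. By the Gaussian bound \eqref{bridge}, for $t\ge1$,
\begin{align*}
y(t)&\le C\|P_t\varphi\|_{(K)}+Cz(t)^{1/p}\Big(\int|x|^{\frac{a_-}{p-1}}P_t\varphi\Big)^{1/p'}\\
&\le Ct^{-n/4}+C\big(t^{a_-/2}z(t)\big)^{1/p}.
\end{align*}
Since $k-m\ge k/p$, on $[T,2T]$ we have $|\zeta_T^{(m)}|\le CT^{-1}(T^{1-m}\zeta_T)^{1/p}\le CT^{-1}$. Jensen's inequality now gives
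\[
\Big|I_T-\int u\varphi\Big|\le CT^{-n/4}+C\big(T^{a_-/2-m}I_T\big)^{1/p}.
\]
As $p>1$ and $a_-<2m$, it follows that $I_T$ is bounded and that $I_T\to\int u\varphi$. By monotone convergence, also $I_T\to\int\varphi\,G_mF$. Hence $u=G_mF$ a.e.

If $F\equiv0$, we are done. Otherwise, each $G_jF$ with $1\le j\le m$ is a Green potential that is not identically infinite, and $-\Delta G_jF=G_{j-1}F$ in distributions, where $G_0F:=F$. So $v_j=G_{m-j}F$ a.e. Both continuous and superharmonic functions are the limits of their averages over small balls, so equality holds everywhere. \qed

\section{Liouville theorems up to the critical exponent: proofs of Theorems \ref{outer} and \ref{inner}}

Corollary \ref{cor} follows from Theorems \ref{rep} and \ref{ie}. When $2m>n$, the integrability of $uF$ is supplied by Lemma \ref{green}.

Now let $u\not\equiv0$ be as in Theorem \ref{outer} or Theorem \ref{inner}, and put $F=|x|^au^p$. Theorem \ref{rep} applies, through (a) in the outer case and through (b) in the inner case. So $u=G_mF>0$ in $\Omega$. We check \eqref{L} with $s=m$.

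In the outer case, $u$ is bounded on $\Omega_\mu$, and we take $h=C|x|^{-a_-}$. This is a weight because $a_-<2m$. If $2m\le n$, then $hu^2$ is integrable on $\Omega_\mu$. If $2m>n$, then $uF$ is integrable on $\Omega_\mu$ by Lemma \ref{green}.

In the inner case, we take $h=p|x|^au^{p-1}$. Since $p\ge p_c(a)$ and $\beta>\frac{n-2m}2$, we have $(p-1)\beta>2m+a$. Hence $h\in L^{n/2m}(\Omega_\mu)$. Also $u\in L^{2n/(n-2m)}(\Omega_\mu)$, so $hu^2$ is integrable on $\Omega_\mu$.

Since $uF\le hu^2$, in all cases
\[
\mathcal E(\mu):=\int_{\Omega_\mu}uF<\infty\qquad\text{for every }\mu>0 .
\]

\subsection{Noncritical exponents}

For $f=|x|^az^p$, the left side of $(\mathbf{f_0})$ equals $R^\delta f(x,z)$. If $p\ne p_c(a)$, then $\delta>0$ in Theorem \ref{outer} and $\delta<0$ in Theorem \ref{inner}. So $(\mathbf{f_0})$, $(\mathbf{f_1})$ and $(\mathbf{f_3})$ hold, and Step 3 of Section 3 gives a contradiction.

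\subsection{The critical exponent}

Let $n>2m$ and $p=p_c(a)$, so that $\delta=0$. Proposition \ref{mss} still applies.

Suppose that (A) holds. The function $F$ is continuous on $\R^n\setminus\{0\}$, so $F_\lambda=F$ and $u_\lambda=u$ there. Hence $\Omega=\{F>0\}$ is invariant under $x\mapsto x^\lambda$. Inversion exchanges inner and outer domains, so $\Omega$ is a cone. This is excluded. Therefore (B) holds.

Consider the symmetric measure
\[
\mathrm d\pi=G_m(x,y)F(x)F(y)\dd x\dd y
\]
on $\Omega\times\Omega$. Its marginal is $uF\dd x$.

\medskip
\emph{Step 1. Stability.} Fix an admissible $R$, and put $w=u^R-u>0$ and $V=|x|^au^{p-1}$. By \eqref{dil} and convexity,
\[
w\ge G_m\big(|x|^a((u^R)^p-u^p)\big)\ge p\,G_m(Vw).
\]
We have $F=Vu$ and
\[
2u(x)u(y)\le u(x)^2\frac{w(y)}{w(x)}+u(y)^2\frac{w(x)}{w(y)} .
\]
Consequently, for every measurable $E\subset\Omega$,
\begin{equation}\label{stab}
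\pi(E\times E)\le\int_EVu^2\,\frac{G_m(Vw)}w\le\frac1p\int_EuF .
\end{equation}

\medskip
\emph{Step 2. Interaction between scales.} We claim that
\begin{equation}\label{inter}
\pi\big(B_r\times(\R^n\setminus B_{r'})\big)\le C(r'-r)^{-L},\qquad1\le r<r'\le2,
\end{equation}
where $C$ and $L$ depend only on $n,m,a$. Since $p_c(a)>\frac{n+a}{n-2m}$, condition (b) of Theorem \ref{rep} holds in both the inner and the outer case. So the constants in \eqref{poly} and \eqref{tail} do not depend on $u$ or $\Omega$.

Let $\varphi$ be bounded, with $0\le\varphi\le F\one_{B_r}$. By \eqref{poly} and duality, $\|\varphi\|_{(-K)}\le C$. Take $\Psi$ from \eqref{zT} with $T=1$, and let $\Theta(\xi)=e^{-\xi^2/2}$. For $t\ge1$ we have $t\le2(t-\frac12)$, and hence
\[
G_m\varphi\le\Psi(\sqrt A)\varphi+2^{m-1}G_m\Theta(\sqrt A)\varphi .
\]
The function $\Psi_{r'-r}(\sqrt A)\varphi$ vanishes a.e.\ outside $B_{r'}$, and $G_mF=u$. Therefore
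\[
\int_{|x|\ge r'}F\,G_m\varphi\le\int F\big|(\Psi-\Psi_{r'-r})(\sqrt A)\varphi\big|+2^{m-1}\int u\,\Theta(\sqrt A)\varphi .
\]
By \eqref{tail}, the first term on the right is at most $C(r'-r)^{-L}$. In the second, write $\Theta=\Theta_1+(\Theta-\Theta_1)$. Since $\Theta_1$ is a Schwartz function, $\|\Theta_1(\sqrt A)\varphi\|_{(K)}\le C$, and $\Theta_1(\sqrt A)\varphi$ is supported in $\overline{B_3}$. So \eqref{poly} and \eqref{tail} bound the second term by $C$. Letting $\varphi$ increase to $F\one_{B_r}$ proves \eqref{inter}.

\medskip
\emph{Step 3. The energy is finite.} Let $\lambda,\mu\in[1,2]$ with $H_\lambda\subsetneq H_\mu$. By \eqref{stab}, \eqref{inter} and the symmetry of $\pi$,
\begin{align*}
\mathcal E(\lambda)&\le\pi(\Omega_\mu\times\Omega_\mu)+\pi\big(\Omega_\lambda\times(\Omega\setminus\Omega_\mu)\big)\\
&\le\frac1p\,\mathcal E(\mu)+C|\lambda-\mu|^{-L}.
\end{align*}
Apply the iteration lemma to $\mathcal E(r)$ in the outer case and to $\mathcal E(3-r)$ in the inner case. It gives $\mathcal E(1)\le C$ and $\mathcal E(2)\le C$, respectively, with $C=C(n,m,a)$.

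For every $R>0$, the function $u^R$ satisfies the same hypotheses in $R^{-1}\Omega$. The energy $\int uF$ is invariant under this rescaling, because $(p+1)\frac{n-2m}2=n+a$. Hence $\mathcal E(\lambda)\le C$ for all $\lambda$, and $\int_\Omega uF<\infty$. Now \eqref{stab} with $E=\Omega$ gives
\[
\int_\Omega uF\le\frac1p\int_\Omega uF .
\]
This is impossible, since $u>0$ and $p>1$. Theorems \ref{outer} and \ref{inner} are proved. \qed

\section{Existence of solutions: proof of Theorem \ref{sharp}}

Let $J=(1,\infty)$ if $p>p_c(a)$, and $J=(0,1)$ if $1<p<p_c(a)$. Let $\Omega=\{|x|\in J\}$. With $\delta$ as in \eqref{delta} for $s=m$, the measure $\mathrm d\mu=\rho^{\delta-1}\dd\rho$ is finite on $J$, and $\rho^\delta\le1$ there. The kernel
\[
\mathcal K(r,\rho)=(r\rho)^{\frac{n-2m}2}\int_{S^{n-1}}G_m(re_1,\rho\theta)\dd\theta
\]
is positive and symmetric on $J\times J$. It is also bounded. Indeed, $G_m\le C|x-y|^{2m-n}$, and the function $|x|^{2m-n}$ is superharmonic, so the integral is at most $C\max\{r,\rho\}^{2m-n}$.

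Hence $\mathcal K$ defines a compact operator from $L^{(p+1)/p}(\mu)$ to $L^{p+1}(\mu)$. The form $\int g\,\mathcal Kg\dd\mu$ therefore attains a positive maximum on the unit ball, at some $g\ge0$. The Euler--Lagrange equation reads $\mathcal Kg=cg^{1/p}$ with $c>0$. A multiple $w$ of $g^{1/p}$ solves $w=\mathcal K(w^p)$, and it is positive and bounded.

Put $u(x)=|x|^{-\frac{n-2m}2}w(|x|)$ and $F=|x|^au^p$. In polar coordinates, the equation for $w$ is exactly $u=G_mF$. Moreover,
\[
F\le C|x|^{\delta-\frac{n+2m}2}\le C|x|^{-\frac{n+2m}2}.
\]
Since $2m<\frac{n+2m}2<n$, comparison with Riesz potentials gives $G_jF\le C|x|^{2j-\frac{n+2m}2}$ for $1\le j\le m$.

Thus each $G_jF=G_1(G_{j-1}F)$ is the Green potential of a function which is locally bounded away from $0$ and has a finite Newtonian potential there. It is therefore locally H\"older continuous in $\Omega$ and vanishes continuously on the unit sphere. By Schauder theory, $u\in C^{2m}(\Omega)$, and $u$ solves \eqref{PDE}. \qed

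\end{document}
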